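\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Beyond the bilayer: A static optical lattice with 49 nm spacing for dipolar atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Magnetic atoms interact strongly when they are a few tens of nanometers apart. Spin-dependent light shifts have brought two layers of dysprosium to this distance, but the next pair of layers is then half a wavelength away. Here we show theoretically that light shifts can hold an unlimited number of layers on this scale. Seven laser beams create six equivalent wells per interference period, spaced by 49 nm for light near the 530 nm line of dysprosium. The potential is static and every well is a global minimum, so dipolar relaxation has no energy to release. We prove the existence and degeneracy of the wells for the spin $\bm{J=8}$, and find to leading order in $\bm{1/J}$ that they are evenly spaced and 99\% polarized. We also prove that $\bm{\lambda/12}$ is the limiting spacing for equivalent polarized layers in a static light shift. An atom in this lattice can interact with both of its neighbors at more than 10 kHz.}\\

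Long-range interactions give access to many-body phases that contact interactions cannot produce \cite{chomaz}. Dipolar quantum solids have been observed with erbium in a lattice of 266~nm spacing, where neighbors interact at a few tens of Hz \cite{su}. Du \emph{et al.} raised this scale to 20~kHz by placing two layers of dysprosium (Dy) 50~nm apart \cite{du}. They trapped the states $m_J=\pm8$ in two displaced standing waves of opposite circular polarization and different frequency. Each state is the ground state at its own position, which protects the layers from dipolar relaxation. However, two states give only two layers per period. If one gap is 50~nm, the next is 320~nm, and the mean spacing remains $\lambda/4=185$~nm, where $\lambda$ is the wavelength.

Several methods reduce the spacing of an entire lattice. Cyclic Raman coupling of $N$ states gives a period $\lambda/2N$ \cite{anderson,burba} and has been realized with rubidium at $\lambda/6=132$~nm \cite{anderson}. Stroboscopic lattices also allow any $N$ in principle \cite{nascimbene}. Both are driven systems, in which collisions can draw energy from the drive or from the Zeeman splitting that resolves the transitions. Structure at $\lambda/8$ has been studied in atom optics \cite{gupta,dubetsky}. For Dy, a recent proposal with suppressed relaxation uses two Zeeman states at a spacing $\lambda/4=133$~nm \cite{miotto}. The scheme presented here is 2.7 times finer at the same wavelength and needs neither a bias field nor a drive. We take the use of tensor light shifts and frequency offsets from Ref.~\cite{du}. We take the threefold symmetry from Ref.~\cite{anderson} and from Fabre \emph{et al.}, who obtained it in Dy by combining $\Delta m_J=1$ and $\Delta m_J=2$ couplings \cite{fabre}. The new element is a second $\Delta m_J=1$ coupling that is odd in $m_J$. It splits each of the three wells into two mirror images and displaces them by just the amount needed for even spacing.

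A light shift has scalar, vector and tensor parts \cite{lekien}. It is therefore fixed by its expectation value in the states $|\n\rangle$ that are fully polarized along a unit vector $\n$, and this value is a quadratic polynomial in $\n$. We choose the operator $H(z)$ with $\langle\n|H|\n\rangle=Wf$, where
\begin{equation}
f=\left|2n_+e^{-i\phi}-\beta-in_z\right|^2+8\left[\im\left(n_+e^{i\phi/2}\right)\right]^2 .
\label{eq:f}
\end{equation}
Here $W>0$ is an energy, $n_+=n_x+in_y$, $\phi=Kz$, and $0<\beta<2$ is an adjustable number. Expanding the squares gives
\begin{align}
f={}&8+\beta^2-7n_z^2\nonumber\\
&-4\re\left[(\beta-in_z)n_+e^{-i\phi}+n_+^2e^{i\phi}\right].
\label{eq:expanded}
\end{align}
Only the wave numbers $0$ and $\pm K$ occur, as in an ordinary standing wave.

The minima of $f$ are the points where both squares vanish. The first vanishes when $n_z=\pm\cos\theta$ and the azimuth of $\n$ is $\phi\pm u$, with
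\begin{equation}
\cos^2\theta=\frac{4-\beta^2}{5},\qquad \tan u=\frac{\cos\theta}{\beta}.
\label{eq:angles}
\end{equation}
This defines two helices of spin directions. The second square describes an easy plane that turns in the opposite sense, and it vanishes on the helices when $3\phi/2\pm u$ is a multiple of $\pi$. The minima thus lie at
\begin{equation}
z=\left(2l\mp\frac{2u}{\pi}\right)s,\qquad s=\frac{\pi}{3K},
\label{eq:sites}
\end{equation}
for all integers $l$. There are six per period $2\pi/K$. For $\beta=\sqrt{2/3}$ we have $u=\pi/4$, and they are evenly spaced (Table~\ref{tab:sites}). An atom with the spin direction of the minimum at $z_j$ then sees the potential $8W\sin^2[K(z-z_j)/2]$. The two displaced sinusoids of the bilayer have become six.

\begin{table}[b]
\caption{\textbf{The six layers in one period.} Positions and spin directions of the minima of Eq.~(\ref{eq:f}) for $\beta=\sqrt{2/3}$.}
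\label{tab:sites}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$z/s$ & $-1/2$ & $1/2$ & $3/2$ & $5/2$ & $7/2$ & $9/2$\\
$n_z/\sqrt{2/3}$ & $+1$ & $-1$ & $+1$ & $-1$ & $+1$ & $-1$\\
azimuth & $15^\circ$ & $-15^\circ$ & $135^\circ$ & $105^\circ$ & $255^\circ$ & $225^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

The states $|\n\rangle$ are not eigenstates of $H$, and spin fluctuations could merge neighboring wells. For Dy they do not. Let $V(z)$ be the lowest eigenvalue of the $17\times17$ matrix $H(z)$, and set $\beta=3/4$. We prove that, for every integer $j$,
\begin{equation}
\begin{gathered}
V(js+z)=V(js-z),\\
V(js)>0.14\,W,\qquad \min_z V(z)<-0.12\,W
\end{gathered}
\label{eq:main}
\end{equation}
(see Methods). Every slab $js<z<(j+1)s$ therefore contains a global minimum, and adjacent slabs are separated by barriers higher than $0.26\,W$. The mirror symmetries also hold when the kinetic energy is included, so all wells have exactly the same zero-point energy. Atoms in the lowest bands have no lower state to relax to. The protection enjoyed by the bilayer thus extends to the whole lattice.

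The value $\beta=3/4$ compensates a small quantum effect. To first order in $1/J$, the zero-point energy of the spin moves the wells in alternating directions by $0.034\,s$. Lowering $\beta$ from $\sqrt{2/3}$ to $3/4$ moves them back by $0.032\,s$. To the same order, each atom keeps 99\% of its magnetic moment, and exciting the spin within a well costs $1.8\,W$ (see Methods).

The potential can be made with light blue-detuned from the $J=8\to J'=7$ line of Dy at $\lambda=530.3$~nm \cite{journeaux}. Two beams travel along $(1,0,2)$ and $(1,0,-2)$, with amplitudes
\begin{equation}
\begin{aligned}
\mathbf a&=\sqrt{W/60}\;(10,\;16-2i,\;-5),\\
\mathbf b&=\sqrt{W/60}\;(10,\;-16+2i,\;5).
\end{aligned}
\label{eq:beams}
\end{equation}
Fields are normalized so that circularly polarized light shifts the most strongly coupled state by $|\E|^2$. Two more pairs are copies of the first, rotated about $z$ by $120^\circ$ and $240^\circ$ and translated by $2s$ and $4s$. A seventh beam is a running wave polarized along $z$, with $|\E|^2=29.5\,W$. The three pairs and the seventh beam are offset from each other by GHz frequencies, so that their light shifts add. The sum is exactly $H(z)$ with $\beta=3/4$, up to a constant (see Methods). The six lattice beams make an angle $\gamma=\arctan(1/2)$ with the $z$ axis, so $K=(4\pi/\lambda)\cos\gamma$ and
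\begin{equation}
s=\frac{\lambda}{12\cos\gamma}=49.4~\mathrm{nm}.
\label{eq:spacing}
\end{equation}

For $^{162}$Dy and $W/h=0.5$~MHz, the axial trap frequency is about 230~kHz and the root-mean-square (RMS) thickness of a layer is about 12~nm. The layers are thus better resolved than those of Ref.~\cite{du} at 50~nm, which had a thickness of 15~nm. At a detuning of 400~GHz, we estimate a total power of 4.6~W for $20~\mu$m waists and a photon scattering rate of $17~\mathrm{s}^{-1}$ (see Methods).

Two point dipoles of $10\,\mu_B$, placed one above the other in adjacent layers of Table~\ref{tab:sites}, have the energy
\begin{equation}
U_{\rm dd}=\frac{\mu_0(10\mu_B)^2}{4\pi s^3}\left(\frac43\pm\frac{\sqrt3}{6}\right).
\label{eq:udd}
\end{equation}
The bracket is $\n\cdot\n'-3n_zn_z'$, and its sign choice alternates along the stack. This gives $h\times17$~kHz and $h\times11$~kHz. The factor $1/s^3$ is 19 times larger than at 132~nm and 156 times larger than at 266~nm. Since $\sin^2\theta\le1/3$, two dipoles in the same plane never attract each other.

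Could a different static light shift give a finer lattice of this kind? Consider any light shift that depends only on $z$ and is made by finitely many plane waves of wavelength at least $\lambda$. A uniform magnetic field may be added. Suppose that the global minima of $\langle\n|H(z)|\n\rangle$ are isolated points $(\n,z)$, that they occupy infinitely many planes, and that they are all related by symmetry. We prove that the mean spacing of these planes obeys
\begin{equation}
s\ge\lambda/12
\label{eq:limit}
\end{equation}
(see Methods). Equation~(\ref{eq:spacing}) is within 12\% of this limit, and the construction approaches it as $\gamma\to0$. The restriction to equivalent polarized layers matters. For example, the operator $[c\sin(Kz/2)-J_z\cos(Kz/2)]^2$ with real $c\neq0$ has a zero eigenvalue at 17 positions per period, but these wells have unequal trap frequencies and magnetic moments that range down to zero.

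The lattice is more demanding than the bilayer in three ways. First, the degeneracy relies on the balance and relative phases of the three beam pairs. A phase error shifts a well by up to about 6~kHz per mrad. Second, stray magnetic fields in any direction shift the wells in first order, by up to 14~kHz per mG. Third, neighboring spins are not opposite, so atoms can tunnel between layers. We estimate an amplitude of 2~kHz across every second barrier, about 1\% of the trap frequency, and expect less across the others. We have not calculated the full band structure, the collisional losses or a loading sequence, and the scheme has not been tested experimentally.

In conclusion, static light shifts can hold six equivalent polarized layers per interference period, three times as many as in the bilayer array. This turns 50~nm from the distance within an isolated pair into the spacing of an extended lattice, with all atoms in their ground state.

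With tight transverse confinement, the lattice becomes a chain in which every bond has a magnetic energy on the kHz scale and no atom has to be moved to reach its second neighbor. Without it, the interlayer heat transfer and drag observed in Ref.~\cite{du} become transport through a bulk medium. The stack also offers a periodic sample for collective light scattering at a spacing below a tenth of the wavelength.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Methods}
\renewcommand{\paragraph}[1]{\textbf{#1}.---}

\paragraph{Operators and polarized states}
Spin operators of rank at most two correspond one-to-one to polynomials of degree at most two on the sphere, through their expectation values in $|\n\rangle$. For $J=8$ and dimensionless $\mathbf J$, the correspondence is
\begin{equation}
n_a\leftrightarrow\frac{J_a}{8},\qquad
n_an_b\leftrightarrow\frac{J_aJ_b+J_bJ_a-8\delta_{ab}}{120}.
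\label{eq:map}
\end{equation}
It commutes with rotations. An identity between such polynomials is therefore an exact identity between operators.

\paragraph{Light shift of the seven beams}
For a field $\E$ blue-detuned from a $J\to J-1$ line, the light shift corresponds to
\begin{equation}
g=\tfrac12\left[|\E|^2-|\E\cdot\n|^2+i(\E^*\times\E)\cdot\n\right].
\label{eq:g}
\end{equation}
Rotational invariance allows only these three terms. Their coefficients are fixed by $\sigma_+$ light, for which Eq.~(\ref{eq:g}) gives $|\E|^2(1-n_z)^2/4$. By Eq.~(\ref{eq:map}) this is $|\E|^2(8-J_z)(7-J_z)/240$, as the Clebsch--Gordan coefficients require. With $E_\pm=(E_x\mp iE_y)/\sqrt2$ and $E_0=E_z$,
\begin{align}
g={}&\tfrac14|E_+|^2(1-n_z)^2+\tfrac14|E_-|^2(1+n_z)^2\nonumber\\
&+\tfrac12|E_0|^2(1-n_z^2)-\tfrac12\re(E_-^*E_+n_+^2)\nonumber\\
&+\tfrac1{\sqrt2}\re\left[E_0^*E_+(1-n_z)n_+\right]\nonumber\\
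&-\tfrac1{\sqrt2}\re\left[E_-^*E_0(1+n_z)n_+\right].
\label{eq:gcomp}
\end{align}

The amplitudes in Eq.~(\ref{eq:beams}) are transverse to their wave vectors. Apart from a common phase, the field of the first pair is $\mathbf a e^{i\phi/2}+\mathbf b e^{-i\phi/2}$. In units of $\sqrt{W/60}$,
\begin{equation}
a_+=b_-=\frac{8-16i}{\sqrt2},\qquad a_-=b_+=\frac{12+16i}{\sqrt2},
\end{equation}
and $a_0=-b_0=-5$. Rotation by $120^\circ$ and translation by $2s$ multiply a term $n_+^qe^{ip\phi}$ by $e^{-2\pi i(q+p)/3}$. The sum over the three pairs triples the terms with $(q,p)=(0,0)$, $(1,-1)$ and $(2,1)$ and cancels all others. In Eq.~(\ref{eq:gcomp}) we may thus substitute
\begin{align}
E_0^*E_+&\to3a_0^*b_+e^{-i\phi}=-(3+4i)We^{-i\phi}/\sqrt2,\nonumber\\
E_-^*E_0&\to3a_-^*b_0e^{-i\phi}=(3-4i)We^{-i\phi}/\sqrt2,\nonumber\\
E_-^*E_+&\to3b_-^*a_+e^{i\phi}=8We^{i\phi},
\label{eq:subs}
\end{align}
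together with $|E_\pm|^2\to18W$ and $|E_0|^2\to2.5W$. The seventh beam raises the last value to $32W$. The total is
\begin{align}
g/W={}&25-7n_z^2-\re\left[(3-4in_z)n_+e^{-i\phi}\right]\nonumber\\
&-4\re(n_+^2e^{i\phi}),
\label{eq:total}
\end{align}
which equals $f+263/16$ for $\beta=3/4$.

\paragraph{Symmetries}
Equation~(\ref{eq:expanded}) is unchanged by each of the substitutions
\begin{align}
(n_+,n_z,\phi)&\to(e^{2\pi i/3}n_+,\,n_z,\,\phi+2\pi/3),\nonumber\\
(n_+,n_z,\phi)&\to(n_+^*,\,-n_z,\,-\phi).
\end{align}
Both act on the spin as rotations, and both preserve the kinetic energy. Hence $V(z+2s)=V(z)=V(-z)$, which gives the first line of Eq.~(\ref{eq:main}). It remains to bound $V(0)$ and $V(s)$ from below, and $V$ at one point from above.

\paragraph{Lower bound on the barriers}
We rotate the spin frame by $\phi$ about $z$, which leaves the spectrum unchanged. For $\beta=3/4$, Eqs.~(\ref{eq:f}) and (\ref{eq:map}) then give
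\begin{align}
\frac{60H}{W}={}&4J_x^2+(2J_y-J_z)^2-\frac{45}{2}J_x-\frac{137}{4}\nonumber\\
&+8\left(J_y\cos\frac{3\phi}{2}+J_x\sin\frac{3\phi}{2}\right)^2 .
\label{eq:H60}
\end{align}

We need an uncertainty relation that remains useful for a superposition of two spin directions. For any right-handed axes $1,2,3$ and real $x$, let $X=(J_1-x)J_3J_2$. The commutation relations and $\mathbf J^2=72$ give
\begin{equation}
X-X^\dagger=i\left(72-2J_1^2-2J_2^2+xJ_1\right).
\end{equation}
Since $\|J_3\|=8$, every state $\psi$ and every $t>0$ satisfy
\begin{align}
|\langle X-X^\dagger\rangle|&\le16\,\|(J_1-x)\psi\|\,\|J_2\psi\|\nonumber\\
&\le8t\langle(J_1-x)^2\rangle+(8/t)\langle J_2^2\rangle .
\end{align}
Combining the two results yields the operator inequality
\begin{multline}
(8t+2)J_1^2+(8/t+2)J_2^2-(16t+1)xJ_1\\
\ge72-8tx^2 .
\label{eq:lemma}
\end{multline}

At $z=0$, the quadratic form in $(J_y,J_z)$ in Eq.~(\ref{eq:H60}) has the matrix $\left(\begin{smallmatrix}12&-2\\-2&1\end{smallmatrix}\right)$, with eigenvalues $\nu_\pm=(13\pm\sqrt{137})/2$. We take axis 1 along the $x$ axis and axis 2 along the eigenvector of $\nu_+$. Eliminating $J_3^2$,
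\begin{align}
\frac{60H}{W}&=(4-\nu_-)J_1^2+\sqrt{137}J_2^2-\frac{45}{2}J_1+72\nu_--\frac{137}{4}\nonumber\\
&\ge3.35J_1^2+11.70J_2^2-22.5J_1+12.38 .
\label{eq:plane0}
\end{align}
Multiply Eq.~(\ref{eq:lemma}) by $0.59$ and choose $t=0.45$ and $x=22.5/4.838$. The result is $3.304J_1^2+11.67J_2^2-22.5J_1\ge-3.47$. Therefore $60V(0)/W>8.9$.

At $z=s$ we have $3\phi/2=\pi/2$. With $J_1=J_x$ and $J_2=(2J_y-J_z)/\sqrt5$,
\begin{equation}
60H/W=12J_1^2+5J_2^2-22.5J_1-34.25 .
\end{equation}
Multiply Eq.~(\ref{eq:lemma}) by $3/4$ and choose $t=7/4$ and $x=30/29$. The result is $12J_1^2+4.93J_2^2-22.5J_1\ge42.76$. Therefore $60V(s)/W>8.5$. Both $V(0)$ and $V(s)$ exceed $0.14\,W$.

\paragraph{Upper bound on the wells}
Consider the zero of $f$ at $\phi_0=-2u/3$, and put $\epsilon=3(\phi-\phi_0)/2$. In the rotating frame we now take axis 3 along the spin direction of this zero. Axes 1 and 2 point toward increasing polar angle and azimuth. Using $2\sin\theta\,e^{iu}=\beta+i\cos\theta$, Eq.~(\ref{eq:f}) becomes
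\begin{align}
f={}&\left|\tfrac52n_1\cos\theta+i\left(2n_2+\tfrac12\beta n_1\right)+\beta e^{-iu}(n_3-1)\right|^2\nonumber\\
&+8\left[n_2\cos\epsilon+(n_1\cos\theta+n_3\sin\theta)\sin\epsilon\right]^2 .
\label{eq:local}
\end{align}
At $\epsilon=0$, with $\n_\perp=(n_1,n_2)$, this is
\begin{equation}
f=\n_\perp\cdot A\n_\perp+2(\mathbf v\cdot\n_\perp)(n_3-1)+\beta^2(n_3-1)^2 .
\label{eq:form}
\end{equation}
Here $\mathbf v$ is a real vector and
\begin{equation}
A=\begin{pmatrix}5-\beta^2&\beta\\ \beta&12\end{pmatrix}
\end{equation}
has trace $T=17-\beta^2$ and determinant $D=60-13\beta^2$.

We restrict $60H/W$ to the two states with $J_3=8$ and $J_3=6$. The term with $\mathbf v$ changes $J_3$ by one and does not contribute. By Eq.~(\ref{eq:map}), the diagonal elements are $0$ and $14T+2\beta^2$, and the off-diagonal element has squared modulus $30(T^2-4D)$. For $\beta=3/4$ the last two numbers are $231.25$ and $1783.2$, and the lower eigenvalue is $-7.47$. The variational principle gives $\min V<-0.12\,W$. This completes the proof of Eq.~(\ref{eq:main}).

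\paragraph{Position and shape of the wells}
The results of this paragraph hold to leading order in $1/J$. Near a minimum of $f$ on the sphere, we replace $n_1+in_2$ by $\sqrt{2/J}$ times a boson annihilation operator \cite{hp}. Since $f$ is a coherent-state expectation value, the operators are normally ordered. A Bogoliubov transformation gives the excitation energy $2W\sqrt D/J$ and
\begin{equation}
\frac VW=\min_{\n}f-\frac{T-2\sqrt D}{2J},\qquad
J-\langle J_3\rangle=\frac{T}{4\sqrt D}-\frac12 ,
\label{eq:zp}
\end{equation}
where $T$ and $D$ refer to the quadratic form at that minimum.

We expand about the evenly spaced case, $\beta=\cos\theta=\sqrt{2/3}$. There $T=49/3$, $D=154/3$ and $\mathbf v=(2\sqrt2/3,-2/\sqrt3)$. For $J=8$, the excitation energy is $1.8\,W$ and $\langle J_3\rangle=7.93$.

For small $\epsilon$, Eq.~(\ref{eq:local}) acquires the terms $16\epsilon n_2(n_1\cos\theta+n_3\sin\theta)+8\epsilon^2\sin^2\theta$. The minimum moves to $\n_\perp=\epsilon\mathbf w$, where
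\begin{equation}
\mathbf w=\frac{8\sin\theta}{D}(A_{12},-A_{11})=(0.0735,-0.3899),
\end{equation}
and its value is $(200/231)\epsilon^2$. Equation~(\ref{eq:form}) contains the cubic term $-(\mathbf v\cdot\n_\perp)\n_\perp^2$, so the quadratic form changes at the rate
\begin{align}
\partial_\epsilon A_{ab}={}&-(\mathbf v\cdot\mathbf w)\delta_{ab}-v_aw_b-w_av_b\nonumber\\
&+8\cos\theta\,(1-\delta_{ab}).
\end{align}
The elements $11$, $22$ and $12$ are $-0.658$, $-1.420$ and $6.984$. Hence $\partial_\epsilon T=-2.078$ and $\partial_\epsilon D=-25.45$, and Eq.~(\ref{eq:zp}) becomes
\begin{equation}
V/W\simeq0.866\,\epsilon^2-(2.004+1.475\,\epsilon)/2J .
\label{eq:shape}
\end{equation}
The well is at $\epsilon=0.426/J=0.053$. It has moved toward $z=0$ by $2\epsilon s/\pi=0.034\,s$, or 1.7~nm. By Eq.~(\ref{eq:sites}), even spacing is restored for $u=\pi/4+0.053$. The choice $\beta=3/4$ gives $u=\arctan(\sqrt{11}/3)=\pi/4+0.050$. The neglected displacements are of higher order in $1/J$, which suggests a few tenths of a nm. They can be trimmed with $\beta$ without affecting the symmetries.

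The curvature in Eq.~(\ref{eq:shape}) corresponds to $1.95\,WK^2\delta z^2$ for a displacement $\delta z$. With the atomic mass $M$ and $E_K=\hbar^2K^2/2M=h\times14.0$~kHz, the vibrational quantum is $\hbar\omega_z=\sqrt{7.8\,WE_K}$. For $W/h=0.5$~MHz this gives $\omega_z/2\pi=234$~kHz and an RMS thickness $\sigma_z=\sqrt{\hbar/2M\omega_z}=11.6$~nm.

\paragraph{Proof of the limit on the spacing}
Let $F(\n,z)=\langle\n|H(z)|\n\rangle$ satisfy the assumptions of Eq.~(\ref{eq:limit}). It is a quadratic polynomial in $\n$ whose coefficients are finite sums of $e^{iqz}$ with $|q|\le4\pi/\lambda$. A symmetry is a map $(\n,z)\to(R\n,\pm z+z_0)$, with $R$ orthogonal, that preserves $F$.

The planes that contain minima form an infinite discrete set, on which the symmetries act transitively. The shifts $z_0$ of the symmetries with the upper sign are therefore the multiples of some $d>0$, and there are at most two planes per length $d$. If $d\ge\lambda/6$, the claim follows.

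Suppose that $d<\lambda/6$, so that $|q|d<2\pi/3$. Take a symmetry with the upper sign and shift $d$. With a suitable axis 3 and $n_+=n_1+in_2$, its matrix acts as $n_+\to e^{i\chi}n_+$ and $n_3\to\pm n_3$. Each of the functions $1$, $n_3$, $n_3^2$, $n_+$, $n_3n_+$ and $n_+^2$ is multiplied by a phase. Invariance fixes $e^{iqd}$ in the coefficient of each function, and hence fixes $q$. Thus
\begin{align}
F={}&F_0(n_3)+\re\left[(c_1e^{iq_1z}+c_2n_3e^{iq_2z})n_+\right]\nonumber\\
&+\re\left(c_3e^{iq_3z}n_+^2\right).
\end{align}
If $c_3$ and $c_k$ are nonzero, for $k=1$ or $2$, then $(q_3-2q_k)d$ is a multiple of $2\pi$. Its modulus is less than $2\pi$, so $q_3=2q_k$. For $c_3\ne0$, any translation can therefore be undone by a spin rotation, and the minima are not isolated. Hence $c_3=0$. The same argument requires $c_1c_2\ne0$ and $q_1\ne q_2$.

Now $(q_1-q_2)d$ is a nonzero multiple of $\pi$ with modulus less than $4\pi/3$. It equals $\pm\pi$, which implies $d\ge\lambda/8$. The minimum of $F$ over the azimuth is
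\begin{equation}
F_0(n_3)-\sqrt{1-n_3^2}\;\left|c_1+c_2n_3e^{\pm i\pi z/d}\right| .
\end{equation}
A minimum with $n_3=0$ or $\pm1$ would persist for all $z$. At any other minimum the two terms inside the modulus are in phase, which fixes $z$ modulo $d$. The spacing is then $d\ge\lambda/8$. This proves Eq.~(\ref{eq:limit}).

To see that the limit is sharp, take any beam angle $0<\gamma<\pi/2$ and $\beta=\sqrt{2/3}$. Choose $a_0=-\sqrt W$, $a_-=\frac23\sqrt{2W}(\beta+i)$ and $a_+=\sqrt{2W}\cot\gamma-a_-$, with $b_\pm=a_\mp$ and $b_0=-a_0$. These amplitudes are transverse. The calculation leading to Eq.~(\ref{eq:total}) then gives Eq.~(\ref{eq:f}), up to a constant, with the factor 8 replaced by $3|a_+|^2/W>0$. The seventh beam must have $|\E|^2=6|a_+|^2+3|a_-|^2$. The zeros of $f$ are unchanged, so the spacing is $\lambda/(12\cos\gamma)$. The required intensity diverges as $\gamma\to0$.

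\paragraph{Laser power and photon scattering}
Reference~\cite{journeaux} reports a linewidth $\Gamma/2\pi\approx149$~kHz and a mostly scalar background polarizability of about 400 atomic units (a.u.). At a detuning $\Delta/2\pi=400$~GHz, the resonant polarizability of the most strongly coupled state has magnitude $(15/17)\,3\pi\epsilon_0(\lambda/2\pi)^3\Gamma/\Delta=1000$~a.u. The ratio of the two is $\eta=0.4$.

The summed intensity of all beams is uniform, $I=\sum|\E|^2=68W$, so the scalar background only adds a constant. The vector and tensor backgrounds are 4--5\% of the resonant terms \cite{journeaux}. They preserve both symmetries and are neglected here. For $W/h=0.5$~MHz, $I$ corresponds to $7.3\times10^5~\mathrm{W/cm^2}$, or 4.6~W in beams of $20~\mu$m waist.

By Eq.~(\ref{eq:total}), the resonant shift in a well is $G\approx16.4\,W$. The resonant and background dipoles interfere destructively for blue detuning, and the scattering rate is
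\begin{equation}
\Gamma_{\rm sc}\approx\frac{\Gamma}{\hbar\Delta}\left[G+\frac{15}{17}\left(\eta^2I-2\eta G\right)\right]=17~\mathrm{s}^{-1}.
\end{equation}
A phase error $\delta\phi$ in one pair changes its light shift by up to about $2|\mathbf a||\mathbf b|\,\delta\phi=12.8\,W\delta\phi$, which is $h\times6$~kHz per mrad.

\paragraph{Estimate of tunneling}
The spins on the two sides of $z=0$ differ by $112^\circ$, and those on the two sides of $z=s$ by $163^\circ$. We therefore expect the stronger tunneling at $z=0$. There, in the basis $J_x=m$, Eq.~(\ref{eq:H60}) has diagonal elements $433.75-22.5m-2.5m^2$. It couples $m$ to $m+2$ with squared modulus $\frac{137}{16}(8-m)(7-m)(9+m)(10+m)$. The continued fractions for even and odd $m$ have their lowest roots at $16.0$ and $20.1$. Half of this splitting is $0.034\,W$. Multiplying by the motional overlap $e^{-s^2/8\sigma_z^2}=0.10$ gives the order-of-magnitude estimate $h\times2$~kHz.

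\end{document}
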